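# Minimal Cycles in Delaunay Complexes: A Reconstruction Guarantee for Surfaces and an Obstruction in Higher Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer and Roll proposed to reconstruct a manifold from a point cloud by the lexicographically minimal cycle of the most persistent feature of the Delaunay filtration. They proved that this cycle lies in Edelsbrunner's Wrap complex. We prove that, with a simple geometric rule for breaking ties, the method is correct for closed surfaces in every ambient dimension: for every sufficiently dense sample in general position, the cycle is a triangulation isotopic to the surface. No separation, weighting or sliver removal is needed. The conclusion can fail if ties are broken by a vertex order. In every dimension at least three no rule works: there are arbitrarily dense, well separated samples for which no manifold in the Wrap complex carries the fundamental class.

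## 1 Introduction

A basic task in computational geometry is to select, from the Delaunay triangulation of a sample, a subcomplex homeomorphic to the sampled manifold. For surfaces in $\mathbb R^3$ there are dedicated algorithms with guarantees [1, 2]. The standard methods in higher dimensions control slivers through weights, perturbations or protection hypotheses [3, 7, 10].

Two other approaches use only the Delaunay filtration. One is Edelsbrunner's Wrap [15], later placed within discrete Morse theory [4]. The other selects a minimal cycle in a homology class [9, 12]. Bauer and Roll [5] connected them by showing that lexicographically minimal cycles are supported on the Wrap complex. They suggested the minimal cycle of the most persistent feature as a reconstruction heuristic, and they raised the prospect of guarantees beyond surfaces.

**Contributions.** We prove a guarantee for surfaces and show that it has no analogue in higher dimensions. All manifolds are smooth, closed and connected. An *$\varepsilon$-sample* of $M$ is a finite set $X\subset M$ such that each point of $M$ is within distance $\varepsilon$ of $X$. Coefficients lie in any field over which $M$ is orientable, so $\mathbb Z/2$ is always allowed.

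**Theorem A.** *Let $M\subset\mathbb R^d$ be a surface of reach $\tau$, and let $X$ be an $\varepsilon$-sample in general position with $\varepsilon\le\tau/100$. Order the Delaunay simplices by Delaunay radius, then by the radius of the smallest enclosing ball, then by dimension, and then arbitrarily. For $3\varepsilon\le r\le\tau/2$, the lexicographically minimal cycle of any nonzero class in $H_2(\mathrm{Del}_r(X))\cong H_2(M)$ is a triangulated surface with vertex set $X$. It is ambient isotopic to $M$. The closest point projection maps it homeomorphically onto $M$ and moves no point by more than $\varepsilon^2/\tau$.*

The barcode identifies this cycle without knowledge of $\varepsilon$ or $\tau$.

**Corollary B.** *In the setting of Theorem A, consider the first-born interval of the degree 2 barcode whose death/birth ratio exceeds 2. Its column in the totally reduced boundary matrix is the triangulation of Theorem A. If also $\varepsilon\le\tau^2/(4\operatorname{diam}M)$, this interval has the largest ratio in that barcode.*

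Call a hypersurface *nowhere round* if no nonempty open subset of it lies in a sphere or a hyperplane. This ensures that samples can be moved into general position. Every ellipsoid other than a sphere is an example.

**Theorem C.** *Let $M\subset\mathbb R^{m+1}$ be a nowhere round hypersurface of reach $\tau$, with $m\ge3$. There is $\gamma>0$ such that, for every sufficiently small $\varepsilon$, some $\varepsilon$-sample $X$ in general position, with pairwise distances at least $\gamma\varepsilon$, has the following property. For $3\varepsilon\le r\le\tau/2$, every $m$-cycle in $\mathrm{Wrap}_r(X)$ with nonzero class in $H_m(\mathrm{Del}_r(X))$ has an $(m-1)$-face that lies in at least four of its simplices. In particular, the lexicographically minimal cycle is not a manifold, however ties in the Delaunay filtration are broken.*

The order in [5] breaks ties by dimension and then lexicographically, using an arbitrary order of the vertices. Some change to this rule is necessary.

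**Proposition D.** *Every nowhere round surface in $\mathbb R^3$ has arbitrarily dense samples in general position, with vertex orders, for which the minimal fundamental cycle in the order of [5] has an edge in at least three triangles.*

The closest earlier result is in a preprint of Cohen-Steiner, Lieutier and Vuillamy [11, Theorem 9.1]. It treats surfaces using the Čech complex, a different order, and samples that satisfy a separation condition. In $\mathbb R^3$, Ramos and Sadri [21] obtained geometric and homotopy guarantees for a variant of Wrap. Dey, Giesen, Ramos and Sadri [13] reconstructed surfaces from tight samples using the flow complex, whose cells need not consist of Delaunay simplices. The cells in Section 4 are images of critical triangles under Forman's stabilized flow [17], as in [5]. They are simplicial counterparts of the stable manifolds of Giesen and John [18].

Restricted and intrinsic Delaunay complexes are known to fail above dimension two [6, 20]. Those examples concern one prescribed complex, whereas Theorem C excludes every fundamental cycle in the Wrap complex. It makes no claim about other Delaunay subcomplexes or about weighted points. We have not optimized the constant $1/100$.

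The proof of Theorem A rests on a dichotomy: the vector between the centers of two nearby critical simplices is either nearly tangent or nearly normal to $M$. If two critical triangles of a cycle overlap, we take an overlapping pair with closest centers. The dichotomy then yields two sheets with a common boundary. Their difference bounds, which contradicts minimality.

## 2 Preliminaries

We identify a simplex with its convex hull and write $|z|$ for the union of the simplices of a chain $z$. For an affine combination $y=\sum\lambda_vv$ and any points $q,c$,

$$\sum\lambda_v|v-q|^2=\sum\lambda_v|v-c|^2+|y-q|^2-|y-c|^2.\tag{1}$$

### 2.1 Delaunay and Wrap complexes

We follow [4]. A finite set $X\subset\mathbb R^d$ is in *general position* if every subset of at most $d+1$ points is affinely independent and has no further point of $X$ on its smallest circumsphere. In particular, no triangle has a right angle. A sphere is *empty* if no point of $X$ lies strictly inside it. The *radius* of a Delaunay simplex is the radius of its smallest empty circumsphere. The simplices of radius at most $r$ form the complex $\mathrm{Del}_r(X)$.

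Let $S$ be the smallest empty circumsphere of $\sigma$, and put $\sigma^+=X\cap S$. The center of $S$ is an affine combination of $\sigma^+$ with nonzero coefficients. Let $\sigma^-$ be the set of vertices with positive coefficient. By [4, Section 4], the simplices with smallest empty circumsphere $S$ form the interval $[\sigma^-,\sigma^+]$ of the face poset. A face and a coface have equal radius exactly when they lie in the same interval.

A simplex that forms an interval by itself is *critical*. It has an empty circumsphere whose center $c_\sigma$ lies in its relative interior. Vertices are critical, and critical triangles are acute. The complex $\mathrm{Wrap}_r(X)$ is the smallest subcomplex that is a union of intervals and contains all critical simplices of radius at most $r$.

### 2.2 Lexicographic minimality

A *refinement* is a total order of the Delaunay simplices in which the radius is nondecreasing and faces precede cofaces. The *pivot* of a nonzero chain is its last simplex. Of two chains with different supports, the larger is the one containing the last simplex in which the supports differ.

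Each homology class of $\mathrm{Del}_r(X)$ has a unique lexicographically minimal cycle. A cycle is minimal exactly when it contains no pivot of a nonzero boundary [5, 12]. We need the main theorem of [5] for arbitrary refinements.

**Lemma 1.** *For every refinement, the minimal cycles of $\mathrm{Del}_r(X)$ lie in $\mathrm{Wrap}_r(X)$.*

*Proof.* Suppose that a minimal cycle $z$ meets an interval $I$ outside the Wrap complex, and choose $I$ with largest radius. Every simplex of $z$ that is a coface of a member of $I$ then lies in $I$. So the restriction $z_I$ is a cycle in the subquotient chain complex spanned by $I$. This complex is acyclic, since $I$ is not a singleton. Hence $z_I=(\partial w)_I$ for a chain $w$ in $I$. The other simplices of $\partial w$ have smaller radius, so $z$ contains the pivot of $\partial w$, a contradiction. ∎

### 2.3 Reach and samples

Let $M$ have reach $\tau$, tangent spaces $T_p$, normal spaces $N_p$ and closest point projection $\pi$. For $p,q\in M$ we have [16, 8]

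$$\operatorname{dist}(q-p,T_p)\le\frac{|q-p|^2}{2\tau},\qquad \sin\frac{\angle(T_p,T_q)}2\le\frac{|q-p|}{2\tau}.\tag{2}$$

For a unit vector $\nu\in N_p$, the open ball of radius $\tau$ about $p+\tau\nu$ misses $M$, and $\pi(p+t\nu)=p$ for $|t|<\tau$.

Let $X\subset M$ and $y\in|\mathrm{Del}_r(X)|$ with $r<\tau$. By (1), $y$ is within distance $r$ of $X$. Write $y=\pi(y)+t\nu$ with $t\ge0$. Applying (1) with $q=\pi(y)+\tau\nu$ gives $\tau^2\le r^2+(\tau-t)^2$. Therefore

$$|y-\pi(y)|\le r^2/\tau.\tag{3}$$

The inclusion of $|\mathrm{Del}_r(X)|$ into the union of the $r$-balls about $X$ is a homotopy equivalence [14]. For an $\varepsilon$-sample, this and [19, Proposition 3.1] show that

$$\pi\colon|\mathrm{Del}_r(X)|\to M\ \text{ is a homotopy equivalence for }3\varepsilon\le r\le\tau/2.\tag{4}$$

The $\varepsilon$-balls cover $M$. So in this range every homology class has a representative in $\mathrm{Del}_\varepsilon(X)$, and its minimal cycle lies there too.

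## 3 Overlapping Delaunay simplices

In Sections 3 to 5, $M$ is a surface, scaled so that $\tau=1$, and $X$ is an $\varepsilon$-sample in general position with $\varepsilon\le1/100$. Edges and triangles are those of $\mathrm{Del}_\varepsilon(X)$.

Fix $p\in M$, and write $v=v_T+v_N$ according to $\mathbb R^d=T_p\oplus N_p$. Call $v$ *horizontal* if $|v_N|\le|v_T|/10$, and *vertical* if $|v_T|\le|v_N|/10$. Put $\theta=\arctan(1/10)$. A simplex of $\mathrm{Del}_\varepsilon(X)$ is *near $p$* if all its vertices are within $4\varepsilon$ of $p$.

**Lemma 2.** *If $\sigma$ and $q\in X$ are near $p$ and $y\in\sigma$, then $y-q$ is horizontal. In particular, all vectors parallel to an edge or triangle near $p$ are horizontal.*

*Proof.* Write $y=\sum\lambda_vv$ and $s=|y-q|\le8\varepsilon$. Take an empty circumsphere of $\sigma$ with center $c$ and radius $\rho\le\varepsilon$. Since $|y-c|\le\rho\le|q-c|$, we have $0\le\rho-|y-c|\le s$. By (1),

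$$\sum\lambda_v|v-q|^2=s^2+\rho^2-|y-c|^2\le10\varepsilon s.$$

By (2), $\operatorname{dist}(y-q,T_q)\le5\varepsilon s$. The angle between $y-q$ and $T_p$ is therefore at most $\arcsin(5\varepsilon)+2\arcsin(2\varepsilon)<\theta$. For the last claim, every direction in a triangle is parallel to a segment from a vertex to the opposite edge. ∎

Call a map $L\colon\mathbb R^d\to T_p$ *admissible* if $L(v)=v_T+Av_N$ with $A$ linear and $\|A\|<10$. These maps form a convex set and have the following properties.

- **(P1)** Every non-horizontal vector $v$ lies in the kernel of an admissible map. Take $A=-v_T\langle v_N,\cdot\rangle/|v_N|^2$.
- **(P2)** If $v$ is not vertical, then $\langle v,\cdot\rangle$ factors through an admissible map. Take $A=v_T\langle v_N,\cdot\rangle/|v_T|^2$.
- **(P3)** The kernels of admissible maps are the subspaces of codimension two that contain no nonzero horizontal vector. They include $N_{p'}$ for $|p'-p|\le5\varepsilon$, and the orthogonal complement of every triangle near $p$.

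By Lemma 2, an admissible $L$ is injective on each edge and triangle near $p$. Moreover, for $\sigma$ and $q\in X$ near $p$,

$$L(q)\in L(\sigma)\ \text{ only if $q$ is a vertex of $\sigma$.}\tag{5}$$

Taking $A=0$ and varying $p$, we see that $\pi$ embeds every edge and triangle $\sigma$, and that the only sample points in $\pi(\sigma)$ are the vertices of $\sigma$.

Two simplices *overlap* if the images of their relative interiors under $\pi$ have a common point. Both are then near that point. Two edges *cross* under $L$ if their images meet in exactly one point, interior to both.

**Lemma 3.** *For distinct simplices $\sigma,\sigma'$ of dimension 1 or 2 near $p$, the following are equivalent.*

1. *They overlap.*
2. *For some admissible $L$, the relative interiors of $L(\sigma)$ and $L(\sigma')$ meet.*
3. *Some edge of $\sigma$ crosses some edge of $\sigma'$ under every admissible $L$.*

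*Proof.* The implication 1 ⇒ 2 follows from (P3).

Assume 2. By (5), distinct edges whose relative interiors meet under $L$ must cross. An edge that meets the interior of a triangle cuts out a chord. Each end of the chord is a vertex of the triangle or a crossing, and not both ends are vertices. If two triangles have intersecting interiors, neither contains the other, by (5), so an edge of one meets the interior of the other. In all cases we obtain a crossing under $L$. As $L$ varies, a crossing can disappear only when an endpoint of one edge touches the other edge. This is excluded by (5), which proves 3.

Assume 3. For $y\in\sigma$, let $L_y$ be the admissible map with kernel $N_{\pi(y)}$. The relative interiors of $L_y(\sigma)$ and $L_y(\sigma')$ meet, and the intersection has constant dimension and varies continuously with $y$. Send $y$ to the point of $\sigma$ that $L_y$ maps to the centroid of this intersection. Brouwer's theorem gives a fixed point $y$. It is relatively interior to $\sigma$, and some relatively interior point $y'$ of $\sigma'$ satisfies $y'-y\in N_{\pi(y)}$. Hence $\pi(y')=\pi(y)$. ∎

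We will often use the following consequence.

- **(O)** If an edge $e$ overlaps an edge or triangle $\sigma\ne e$, then every triangle containing $e$ overlaps $\sigma$ and differs from $\sigma$.

**Proposition 4.** *Let $\sigma,\sigma'$ be distinct critical simplices of dimension 1 or 2 near $p$. Then $c_\sigma-c_{\sigma'}$ is vertical if they overlap, and horizontal otherwise.*

*Proof.* If the difference is not horizontal, an admissible map identifies the two centers, by (P1). The simplices then overlap by Lemma 3.

The centers are distinct. The radical hyperplane of the two empty spheres is orthogonal to $c_\sigma-c_{\sigma'}$ and weakly separates $\sigma$ from $\sigma'$. If the difference is not vertical, (P2) gives an admissible map under which a line weakly separates the two images. Then no edges cross, so the simplices do not overlap. ∎

**Lemma 5.** *Let $\kappa=2/9$. If $u-v$ is horizontal while $u-w$ and $v-w$ are vertical, then $|u-v|\le\kappa|u-w|$. The same holds with "horizontal" and "vertical" exchanged.*

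*Proof.* Comparing tangential components, or normal components in the second case, gives $|u-v|\cos\theta\le(2|u-w|+|u-v|)\sin\theta$. ∎

## 4 Descending cells

### 4.1 Obtuse refinements

A non-critical edge $e$ is the bottom of its interval. Let $\Delta(e)$ be the first triangle of the refinement that contains $e$. It lies in the interval of $e$. Call the refinement *obtuse* if the angle of $\Delta(e)$ opposite $e$ is always obtuse.

**Lemma 6.** *The order in Theorem A is an obtuse refinement.*

*Proof.* Both radii are monotone under inclusion, so the order is a refinement. Let $e$ be non-critical, with midpoint $q$. Let its smallest empty circumsphere have radius $\rho$ and center $c=\sum_{v\in e^+}\lambda_vv$. Then $c\ne q$, and (1) gives

$$\sum\lambda_v|v-q|^2=\rho^2+|c-q|^2>|e|^2/4,$$

where $|e|$ denotes the length. The coefficients outside $e$ are negative, so some $v\in e^+\setminus e$ satisfies $|v-q|<|e|/2$. Thus the interval contains a triangle that is obtuse opposite $e$. Such triangles have smallest enclosing radius $|e|/2$, and all other triangles containing $e$ have a larger one. ∎

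Fix an obtuse refinement. A *path* from a critical triangle $t$ is a sequence of triangles $t=u_0,u_1,\dots,u_k$ with $k\ge0$ and $u_{i+1}=\Delta(e_i)$, where $e_i$ is a non-critical edge of $u_i$ opposite an acute angle. We call $t$ the *root* and $u_k$ the *end* of the path. The lengths of the $e_i$ decrease strictly, so there are finitely many paths.

Orient $t$, and orient the later triangles of each path so that the edges $e_i$ cancel. The *descending cell* $D(t)$ is the sum of the ends of all paths from $t$. Its boundary consists of critical edges, and $t$ is its only critical triangle.

**Lemma 7.** *A minimal 2-cycle $z$ in $\mathrm{Del}_\varepsilon(X)$ equals $\sum z(t)D(t)$, where $t$ ranges over its critical triangles and $z(t)$ is the coefficient of $t$. No triangle $\Delta(e)$ is the pivot of a cycle.*

*Proof.* The second claim holds because no earlier triangle contains $e$.

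Let $u$ be a non-critical triangle that is not of the form $\Delta(e)$. If $u^-=u$, then $u$ is the last facet of any tetrahedron in its interval. If $u^-$ is an edge $e$, then $u$ is the last facet of the tetrahedron spanned by $u$ and $\Delta(e)$. In both cases $u$ does not occur in $z$.

Hence $z-\sum z(t)D(t)$ consists of triangles $\Delta(e)$, and its boundary consists of critical edges. If this chain were nonzero, a longest of these edges $e$ would lie in only one of its triangles. That edge would then occur in the boundary, a contradiction. ∎

### 4.2 Overlaps propagate to the roots

For an edge $e$ of a triangle $u$, let $n(u,e)$ be the inward unit normal of $e$ in the plane of $u$. Let $H(u,e)$ be the set of points $q$ in the open ball with diameter $e$ that satisfy $\langle q-a,n(u,e)\rangle\ge0$, where $a$ is an endpoint of $e$. Call $u$ *clear* if $X\cap H(u,e)=\emptyset$ for every edge $e$ opposite an acute angle.

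**Lemma 8.** *All triangles of a path are clear, and consecutive triangles do not overlap.*

*Proof.* For a critical triangle, the three half-balls lie strictly inside its empty circumsphere. For the inductive step, let $t$ be clear, let $ab$ be opposite an acute angle of $t$, and let $u=abx$ be obtuse at $x$. We work at $p=a$ and put $n_t=n(t,ab)$ and $n_u=n(u,ab)$.

The point $x$ lies in the open ball with diameter $ab$, but not in $H(t,ab)$. Hence $\langle n_t,n_u\rangle<0$. Under orthogonal projection to the plane of $t$, the two triangles lie on opposite sides of $ab$. By (P3) and Lemma 3, they do not overlap.

Suppose that $u$ is not clear, say $q\in X\cap H(u,ax)$. Let $q'$ be the orthogonal projection of $q$ to the plane of $u$. Then $q'-a$ is a nonnegative combination of $x-a$ and $n(u,ax)$. Both have positive inner product with $b-x$. Thus

$$\langle q-a,q-b\rangle=\langle q-a,q-x\rangle-\langle q-a,b-x\rangle<0,$$

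so $q$ also lies in the open ball with diameter $ab$. In particular, $q$ is not a vertex of $u$.

The angle $axq'$ is acute, so $q'$ lies within the obtuse angle $axb$. By (5), $q'\notin u$, so $q'$ lies beyond $ab$. Let $v$ be the vector to $q$ from its foot on the segment $ab$. We have shown that $\langle v,n_u\rangle<0$. Since $t$ is clear, also $\langle v,n_t\rangle<0$.

The vectors $v,n_t,n_u$ are horizontal by Lemma 2, and they are orthogonal to the horizontal vector $b-a$. Let $f\in T_p$ be a unit vector orthogonal to $b-a$. A horizontal unit vector orthogonal to $b-a$ has normal component at most $1/10$ and component at most $1/100$ along $(b-a)_T$. So it makes an angle less than $\pi/4$ with $f$ or $-f$. Two of our three vectors therefore have positive inner product, a contradiction. ∎

**Lemma 9.** *Let $u=abx$ be obtuse at $x$, and let $\sigma\ne u$ be a critical edge or a clear triangle that overlaps $u$. Then $ab$ overlaps $\sigma$, or $\sigma$ is an obtuse triangle whose longest edge equals $ab$ or overlaps $u$.*

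*Proof.* Work at a point of overlap, in the image of an admissible map. Assume that $ab$ does not overlap $\sigma$. We first find an edge $e=a'b'$ of $\sigma$ with two properties:

- it meets both half-open segments $(x,a]$ and $(x,b]$;
- if $\sigma$ is a triangle, then $x$ and $\sigma$ lie on the same side of $e$.

No edge of $\sigma$ crosses $ab$. So by (5), every edge of $\sigma$ that meets the interior of $u$ has the first property. This settles the case where $\sigma$ is an edge.

If $\sigma$ is a triangle, follow a segment from an interior point of $ab$ to a common interior point of $u$ and $\sigma$. It enters the interior of $\sigma$ through an edge $e$. Either $e=ab$, or $e$ meets the interior of $u$ and separates the starting point from $x$. In both cases $e$ has the two properties.

Name the endpoints so that, going from $a'$ to $b'$, we meet $(x,a]$ first. Each of the two meetings is a common vertex or a crossing, and the line through $e$ does not contain $x$. By continuity, the whole configuration persists for all admissible $L$. In particular,

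$$L(a-x)\in\operatorname{cone}\bigl(L(a'-x),L(b-x)\bigr),\qquad L(b-x)\in\operatorname{cone}\bigl(L(a'-x),L(b'-x)\bigr).$$

Apply (P2) to $b-x$. The first relation and $\langle a-x,b-x\rangle<0$ give $\langle a'-x,b-x\rangle<0$. Now apply (P2) to $a'-x$. The second relation gives $\langle a'-x,b'-x\rangle<0$.

So $x$ lies in the open ball with diameter $e$, and $\sigma$ is not a critical edge. Orthogonal projection to the plane of $\sigma$ shows that $x\in H(\sigma,e)$. As $\sigma$ is clear, its angle opposite $e$ is obtuse. By construction, $e$ equals $ab$ or overlaps $u$. ∎

**Proposition 10.**

*(a) If the ends of two distinct paths overlap or coincide, then their roots are distinct and overlap.*

*(b) A critical edge that overlaps the end of a path also overlaps its root.*

*(c) A critical edge contained in the end of a path does not overlap its root.*

*Proof.* For (a), we induct on the total length of the paths. If both have length zero, there is nothing to prove. Otherwise, let the ends be $u=\Delta(e)$ and $u'$.

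If $u'=u$, both paths have positive length. By Lemma 8, both predecessors lie on the side of $e$ opposite to $u$, so they overlap or coincide. Deleting the last triangle of both paths leaves distinct paths, and induction applies.

If $u'\ne u$, Lemma 9 shows that $e$ overlaps $u'$, or that $u'=\Delta(e')$ with $e'$ overlapping $u$. The case $e'=e$ is excluded because it gives $u'=u$. By symmetry, assume that $e$ overlaps $u'$. By (O), the predecessor of $u$ overlaps $u'$ and differs from it. Delete $u$ and apply induction.

For (b), apply Lemma 9 and (O) repeatedly. If (c) failed, then by (O) the end would overlap the root and differ from it, contrary to (a). ∎

## 5 Minimal cycles triangulate surfaces

Orient $M$ over the coefficient field. For a 2-chain $w$ in $\mathrm{Del}_\varepsilon(X)$ and $p\notin\pi(|\partial w|)$, let $\deg w(p)$ be the class of the projected chain in $H_2(M,M\setminus\{p\})$, viewed as a scalar. This function is locally constant. Call $p$ *generic* if it is not in the image of any edge. At a generic point, the degree is the signed sum of the coefficients of the triangles above it.

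If $\deg w$ vanishes at all generic points, then $w$ is a cycle. Indeed, edges with a common vertex do not overlap. So the interior points of an arc $\pi(e)$ close to one of its endpoints lie in the image of no other edge. Across $\pi(e)$ at such a point, the degree jumps by the coefficient of $e$ in $\partial w$, up to sign.

For a critical triangle $t$, let $U(t)$ be the union of the projected relative interiors of the triangles of $D(t)$ and of their non-critical edges. This set is connected. Proposition 10(b) and (O) give the following statement.

- **(K)** If $\partial w$ consists of critical edges that do not overlap $t$, then $\deg w$ is constant on $U(t)$.

By Proposition 10(c), this applies to $w=D(t)$. By Proposition 10(a), no other triangle of $D(t)$ overlaps $t$. So we can orient $t$ such that, at generic points, $\deg D(t)$ is the indicator function of $U(t)$.

**Theorem 11.** *Let $\mathcal S$ be a nonempty set of critical triangles, and let $z=\sum_{t\in\mathcal S}z(t)D(t)$ be a cycle with all $z(t)\ne0$. Suppose that no nonzero linear combination of these cells is a cycle of degree zero. Then $\pi\colon|z|\to M$ is a homeomorphism.*

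*Proof.* Suppose that two distinct members of $\mathcal S$ overlap. Choose such a pair $t_1,t_2$, with centers $c_1,c_2$, for which $\delta=|c_1-c_2|$ is smallest. Put

$$\mathcal A_i=\{t\in\mathcal S:|c_t-c_i|<\delta\},\qquad i=1,2.$$

We work at $p=\pi(c_1)$. By (3), a critical triangle with center within $\varepsilon/2$ of $c_1$ is near $p$. So is every simplex overlapping it, because $\tfrac72\varepsilon+3\varepsilon^2<4\varepsilon$. Apply Lemma 5 to $c_1$, $c_2$ and a vertex of $t_1$, using Lemma 2 and Proposition 4. This gives $\delta\le\kappa\varepsilon<\varepsilon/4$. Hence all members of $\mathcal A_1\cup\mathcal A_2$, and all simplices overlapping them, are near $p$.

*Step 1: two sheets.* Let $t\in\mathcal A_1$ and $t'\in\mathcal A_2$. By the minimality of $\delta$ and Proposition 4, the vectors $c_t-c_1$ and $c_{t'}-c_2$ are horizontal. So $c_t-c_{t'}$ has length at most $3\delta$ and normal component at least

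$$\delta(\cos\theta-2\sin\theta)>3\delta\sin\theta.$$

It is therefore not horizontal. Thus $t$ and $t'$ are distinct and overlap, and $c_t-c_{t'}$ is vertical. Lemma 5 now gives $|c_t-c_1|\le\kappa\delta$ and $|c_{t'}-c_2|\le\kappa\delta$. Since $2\kappa<1$, distinct members of the same $\mathcal A_i$ do not overlap.

*Step 2: the boundary of one sheet avoids the other.* Put $z_i=\sum_{t\in\mathcal A_i}z(t)D(t)$. Suppose that an edge $e$ of $\partial z_1$ overlaps some $t'\in\mathcal A_2$. The edge $e$ is critical and occurs in $\partial D(t)$ for some $t\in\mathcal A_1$. Since $\partial z=0$, it also occurs in $\partial D(t'')$ for some $t''\in\mathcal S\setminus\mathcal A_1$.

By (O) and Proposition 10(a), $t''$ overlaps $t'$ and differs from it. By Proposition 10(c), $e$ overlaps neither $t$ nor $t''$. So $c_t$, $c_e$ and $c_{t''}$ differ from $c_{t'}$ by vertical vectors, while $c_e-c_t$ and $c_e-c_{t''}$ are horizontal. Put $\ell=|c_t-c_{t'}|\le(1+2\kappa)\delta$. Two applications of Lemma 5 give

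$$|c_e-c_t|\le\kappa\ell,\qquad|c_{t''}-c_e|\le\kappa(1+\kappa)\ell.$$

Consequently,

$$|c_{t''}-c_1|\le\bigl(\kappa+\kappa(2+\kappa)(1+2\kappa)\bigr)\delta=\tfrac{682}{729}\,\delta<\delta,$$

contrary to $t''\notin\mathcal A_1$. So no edge of $\partial z_1$ overlaps a member of $\mathcal A_2$. The same holds with the indices exchanged.

*Step 3: the sheets close up.* We evaluate degrees at generic points. By Proposition 10(a), no generic point lies in two of the sets $U(t)$ with $t\in\mathcal A_1$. So $\deg z_1$ equals $z(t)$ on $U(t)$ and vanishes outside the union of these sets.

For $t'\in\mathcal A_2$, Step 2 and (K) show that $\deg z_1$ is constant on $U(t')$. By Step 1, $U(t')$ shares a generic point with every $U(t)$, $t\in\mathcal A_1$. Hence all these coefficients $z(t)$ equal one scalar $k_1\ne0$, and the generic points of $U(t')$ lie in the union of the $U(t)$. The symmetric argument gives a scalar $k_2$ and the reverse inclusion of the two unions.

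Therefore $z_1/k_1-z_2/k_2$ has degree zero at all generic points. It is thus a cycle of degree zero, and it is nonzero because it contains $t_1$. This contradicts the hypothesis.

So no two members of $\mathcal S$ overlap. By Proposition 10(a), no two triangles of $z$ overlap. By (O) and (5), $\pi$ is injective on $|z|$. The cycle $z$ has nonzero degree by hypothesis, so $\pi$ is also surjective. Compactness completes the proof. ∎

*Proof of Theorem A.* The minimal cycle $z$ lies in $\mathrm{Del}_\varepsilon(X)$. By Lemmas 6 and 7, it has the form in Theorem 11. Suppose that a nonzero combination $w$ of its cells is a cycle of degree zero. By (4), $w$ is a boundary in $\mathrm{Del}_r(X)$. By Lemma 7, its pivot is not of the form $\Delta(e)$, so it is a critical triangle of $z$. This contradicts minimality.

Theorem 11 now shows that $\pi$ maps $|z|$ homeomorphically onto $M$. Every sample point lies in the image of a triangle of $z$, and so is one of its vertices. The distance bound is (3). Finally, $|z|$ is the graph of a continuous section of the normal bundle, of length at most $\varepsilon^2$. Sliding along the normal discs, with a cutoff near their boundaries, gives the ambient isotopy. ∎

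*Proof of Corollary B.* By (4), exactly one interval of the degree 2 barcode meets $[3\varepsilon,1/2]$. It is born by $\varepsilon$ and dies after $1/2$, so its ratio exceeds $1/(2\varepsilon)$.

Any other interval with birth $b\le1/2$ dies by $3\varepsilon$. Its representative cycle $w$ in $\mathrm{Del}_b(X)$ therefore projects to a null-homologous cycle of $M$. Let $B$ be the union of the open $2b$-balls about $X$. By (3), the straight-line homotopy from $w$ to its projection stays in $B$. The map $H_2(M\cap B)\to H_2(M)$ is injective, since $M\cap B$ is open in the surface $M$. So $w$ bounds in $B$, hence in $\mathrm{Del}_{2b}(X)$, and the ratio is at most 2.

Every interval dies by $\operatorname{diam}M$. Those born after $1/2$ thus have ratio less than $2\operatorname{diam}M$. This proves that both rules select the stated interval.

Its totally reduced column is a nonzero cycle that contains no pivot of an earlier column. It therefore contains no pivot of a boundary in $\mathrm{Del}_{1/2}(X)$. So it is the minimal cycle of a nonzero class. ∎

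## 6 An obstruction in dimension three and higher

### 6.1 Rescaling and winding numbers

Let $M\subset\mathbb R^{m+1}$ be a nowhere round hypersurface, with $m\ge2$. Its second fundamental form is definite on a nonempty open set. Not all points of that set are umbilic, since $M$ would then contain a piece of a sphere. Put a non-umbilic point of this set at the origin and magnify by a factor proportional to $1/\eta$.

As $\eta\to0$, the reach $\tau$ tends to infinity. In every fixed bounded region, $M$ becomes a graph

$$s=\eta f_\eta(w),\qquad w\in\mathbb R^m,\qquad f_\eta\to Q\ \text{ in }C^2.$$

Here $Q$ is a positive definite quadratic form that is not a multiple of $|w|^2$. We may normalize it by any positive factor. We call $s$ the *height*. All samples below are 2-samples in these coordinates, so in the original scale $\varepsilon$ is proportional to $\eta$.

Let $z$ be an $m$-cycle in $\mathrm{Del}_\rho(X)$, with $\rho\le2$, that projects to a nonzero class of $M$. Its winding number $\chi$ is a locally constant function on $\mathbb R^{m+1}\setminus|z|$ with values in the coefficient field.

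**Lemma 12.**

*(a) Fix a bounded region and let $\eta$ be small. There are values $\chi_+\ne\chi_-$ such that, in this region, $\chi=\chi_+$ where $s\ge1$ and $\chi=\chi_-$ at all points below $M$.*

*(b) If a simplex $\sigma$ has an empty circumsphere with center $c$ and radius greater than $\rho$, then $(y,c]$ misses $|z|$ for every $y\in\sigma$.*

*Proof.* By (3), the homotopy from $z$ to its projection stays within $O(\eta)$ of $M$. Outside this neighborhood, $\chi$ is a nonzero multiple of the winding number of $M$. Since $f_\eta$ is convex, no point of $|z|$ in the region lies below $M$. This proves (a).

For (b), take a simplex $\sigma'$ of $z$. From the power function of its smallest empty circumsphere, subtract that of the given sphere. The difference is affine. It is nonpositive on $\sigma'$, nonnegative on $\sigma$, and positive at $c$. ∎

### 6.2 The sample

Let $m\ge3$. We build a thin $(m+1)$-simplex $\phi$ that hangs below one of its $(m-1)$-faces $\psi$. In the complement of the Wrap complex, $\phi$ will be connected to the upper side of $M$, while the space on either side of it is connected to the lower side.

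**Limit configuration.** Put $n=m-1$ and write $w=(x,y)\in\mathbb R^n\times\mathbb R$. Choose the $y$-axis close to a top eigenvector of $Q$, such that $Q_0(x)=Q(x,0)$ is not a multiple of $|x|^2$. This is possible because, for $m\ge3$, the excluded axes form a proper algebraic set. After normalizing, we have

$$Q(e_y)=1,\qquad Q(w)<\tfrac32|w|^2\quad\text{for }w\ne0.$$

Use coordinates in which $Q_0$ is diagonal, and let $h_0$ be the mean of its eigenvalues. With $\mathbf 1=(1,\dots,1)$, let $x_1,\dots,x_{m+1}$ be the unit vectors

$$(\mathbf 1-2e_j)/\sqrt n\quad(1\le j\le n),\qquad\pm\mathbf 1/\sqrt n.$$

They satisfy $Q_0(x_i)=h_0$, and none is an eigenvector of $Q_0$. Their convex hull $P$ is a bipyramid over a simplex, with apexes $\pm\mathbf 1/\sqrt n$ and with $0$ in its interior.

Let $x_0$ be a unit eigenvector for the smallest eigenvalue. Then $Q_0(x_0)<h_0$, and $x_0$ lies strictly beyond some facet of $P$. This facet omits one apex and one equatorial vertex. Number these two as $x_1,x_2$. Their coefficients in the unique affine dependence of the vertices of $P$ have opposite signs.

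Choose $\lambda_0<0$ close to zero and $\lambda_1,\dots,\lambda_{m+1}>0$ such that

$$\sum\lambda_i=1,\qquad\sum\lambda_ix_i=0,\qquad h_1:=\sum\lambda_iQ_0(x_i)<\tfrac32.$$

Put $y_1=1/\lambda_1$, $y_2=-1/\lambda_2$, and $y_i=0$ otherwise. The points $\bar v_i=(x_i,y_i,Q_0(x_i))$ are affinely independent. Indeed, the last coordinate excludes $\bar v_0$ from any dependence, and the $y$-coordinate then excludes the dependence of $P$. Moreover, $\sum\lambda_i\bar v_i=(0,0,h_1)$.

**The thin simplex.** Let $S$ be the unit sphere about $o=(0,0,\eta h_1)$. Choose points $v_i\in M\cap S$ with $y$-coordinate $\eta^4y_i$ and $x$-coordinate tending to $x_i$. For $i\ge1$, require also that the height is $\eta h_0$. These points exist by the implicit function theorem, because the gradients of $|x|^2$ and $Q_0$ are independent at $x_i$ for $i\ge1$. Put

$$\phi=\{v_0,\dots,v_{m+1}\},\qquad\sigma=\phi\setminus\{v_0\},\qquad\psi=\phi\setminus\{v_1,v_2\}.$$

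Under the map $(x,y,s)\mapsto(x,y/\eta^4,s/\eta)$, the $v_i$ tend to the $\bar v_i$. So $\phi$ is nondegenerate, and the barycentric coordinates of its circumcenter $o$ tend to the $\lambda_i$.

The simplex $\psi$ spans a hyperplane of $\{y=0\}$, with upward unit normal $\nu=e_s+O(\eta)$. The point $x_0$ lies beyond the chosen facet of $P$, and $v_0$ is lower than $\sigma$. This hyperplane therefore passes above $v_1$ and $v_2$. Precisely, for $j=1,2$,

$$\langle v_j-v_0,\nu\rangle/\eta\ \text{ tends to a negative limit.}\tag{6}$$

**Four more spheres.** Define

$$o_\sigma=o+2e_s,\qquad o_\psi=o+2\nu,\qquad o_\pm=o\pm\tfrac43e_y+\eta^2\nu.$$

There is a sphere about $o_\sigma$ through $\sigma$, and $v_0$ lies outside it. There are spheres about $o_\psi$ and $o_\pm$ through $\psi$, and by (6), $v_1$ and $v_2$ lie outside them. For the sphere about $o_\pm$, the power of $v_j$ is

$$\mp\tfrac83\eta^4y_j-2\eta^2\langle v_j-v_0,\nu\rangle,$$

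which is positive and of order $\eta^3$. The first two radii tend to $\sqrt5$. The last two have a common value $R$ that tends to $5/3$.

**The remaining points.** Add points $a_\pm\in M$ tending to $\pm3e_y$, with $|a_\pm-o_\pm|^2=R^2+\eta^3$. Let $W_\beta\subset\mathbb R^{m+1}$ be the union of the closed balls of radius $5/3+\beta$ about $\pm\frac43e_y$. Fix $0<\beta<1/10$ so small that the following holds.

- **(B)** Suppose that the open $m$-ball of radius $5/3-\beta$ about $w\in\mathbb R^m$ lies in $W_\beta$, and that $w$ has distance at least $5/3$ from the vertices of $P$ and from $\pm3e_y$. Then $w=\pm\frac43e_y$.

Such a $\beta$ exists. For $\beta=0$, the first condition alone forces $w=\pm\frac43e_y$. By compactness, for small $\beta$ it forces $w$ to be close to one of these two points. Each of them is the circumcenter of a pyramid $\operatorname{conv}(P\cup\{\pm3e_y\})$ of circumradius $5/3$, and lies in its interior. It is thus a strict local maximum of the distance to the vertices of that pyramid.

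Complete $X$ by a maximal $\beta$-separated subset of $M\setminus W_\beta$. For small $\eta$, this gives a 2-sample whose pairwise distances are bounded below independently of $\eta$. In the limit, the five balls bounded by our spheres meet $\mathbb R^m$ inside $W_0$. So all five spheres are empty, and they pass only through the prescribed vertices.

Finally, move $X$ within $M$ into general position. Make the motion so small that the spheres can be adjusted to keep these properties, with points, centers and radii changing by $O(\eta^5)$. Let $R$ now denote the smaller of the two radii about $o_\pm$. The simplex $\phi$ is Delaunay, and the signs of the $\lambda_i$ show that its interval is $\{\sigma,\phi\}$.

### 6.3 The Wrap complex of the sample

**Lemma 13.** *For small $\eta$, no critical simplex has radius in $[R,\tau/2]$.*

*Proof.* Suppose that such simplices exist for a sequence $\eta\to0$, with centers $c$ and radii $\rho$. The radius equals the distance from $c$ to $X$, so (3) gives $\rho\le2+\rho^2/\tau\le2+\rho/2$. Thus $\rho\le4$ and $\operatorname{dist}(c,M)\to0$. Points of $M\setminus W_\beta$ are within $\beta$ of $X$. So the centers stay bounded, and each limit point satisfies the hypotheses of (B). We may assume that $c\to\frac43e_y$ and $\rho\to\frac53$, the other sign being identical.

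Write $c$ as a convex combination, with weights $\mu_j$, of the vertices of its simplex. Let $w$ and $w_j$ be the projections of $c$ and of these vertices to $\mathbb R^m$. The height of $c$ is $\eta h$, where

$$h=Q(w)+\sum\mu_jQ(w_j-w)+o(1).$$

Since $Q(w)\to16/9$ and $|w_j-w|\to5/3$, we get $16/9-o(1)\le h\le6$.

Let $g\in\operatorname{conv}(\sigma\cup\{a_+\})$ be a point with the same projection $w$. It exists because $\frac43e_y$ is interior to the limit pyramid. The weight of $a_+$ in $g$ tends to $4/9$, and $a_+$ has height $(9+o(1))\eta$. So $g$ has height $(H+o(1))\eta$, with $H=4+\frac59h_0>4$.

The vertices of $\sigma$ and the point $a_+$ have squared distance $R^2+O(\eta^3)$ from $o_+$. By (1),

$$\begin{aligned}\rho^2&\le R^2+O(\eta^3)+|g-c|^2-|g-o_+|^2\\&\le R^2+\eta^2\bigl((h-h_1)(h+h_1-2H)+o(1)\bigr).\end{aligned}$$

For small $\eta$, we have $h-h_1>1/4$ and $h+h_1-2H<-1/2$. Thus $\rho<R$, a contradiction. ∎

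*Proof of Theorem C.* Let $\rho$ be the largest critical radius that is at most $\tau/2$. By Lemma 13, $\rho<R$. Also $\mathrm{Wrap}_r(X)\subseteq\mathrm{Del}_\rho(X)$ for $r\le\tau/2$. Let $z$ be a cycle as in the theorem, with winding number $\chi$.

The points $o_\pm$ have height $(h_1+o(1))\eta$. At the same position in $\mathbb R^m$, the hypersurface has height $(16/9+o(1))\eta$. So $o_\pm$ lie below $M$, and Lemma 12(a) gives

$$\chi(o_+)=\chi(o_-)=\chi_-,\qquad\chi(o_\sigma)=\chi(o_\psi)=\chi_+.$$

The Voronoi edge of $\sigma$ starts at $o$ and passes through $o_\sigma$. Any cofacet of $\sigma$ other than $\phi$ thus has radius at least $\sqrt5-o(1)>\rho$. By the minimality in its definition, the Wrap complex does not contain the interval $\{\sigma,\phi\}$. Hence $\sigma$ does not occur in $z$. Lemma 12(b), applied to $\sigma$ and $o_\sigma$, shows that $\chi=\chi_+$ in the interior of $\phi$.

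From a relatively interior point of $\psi$, draw segments to $o_+$, $o_\psi$, $o_-$ and the barycenter of $\phi$. Apart from their common starting point, the first three miss $|z|$ by Lemma 12(b), and the fourth lies in the interior of $\phi$. Their winding numbers are

$$\chi_-,\quad\chi_+,\quad\chi_-,\quad\chi_+.$$

Project along $\psi$ to its normal plane. By the definition of the centers and by (6), the directions of the four segments tend to $e_y,\ e_s,\ -e_y,\ -e_s$. So they occur in this cyclic order around $\psi$. Between any two consecutive ones there must be a simplex of $z$ that contains $\psi$. This gives four such simplices. The last assertion of the theorem follows from Lemma 1. ∎

## Appendix A. Breaking ties by a vertex order

*Proof of Proposition D.* We use the coordinates of Section 6.1 with $m=2$.

**A planar configuration.** Place $b,c,d,e,a$ in this order on an open half of the unit circle. The origin is an affine combination $\lambda$ of $a,b,c$ with signs $(+,+,-)$. The chords $be$ and $ad$ cross, which gives an affine dependence $\omega$ with $\omega_b=1$, $\omega_e>0$, $\omega_a,\omega_d<0$ and $\omega_c=0$. Then $\lambda'=\lambda-\lambda_b\omega$ also represents the origin.

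Perturb $\lambda$ among representations of the origin, and $\omega$ among dependences with $\omega_b=1$, to obtain these signs:

| | $a$ | $b$ | $c$ | $d$ | $e$ |
|---|---|---|---|---|---|
| $\omega$ | $-$ | $+$ | $-$ | $-$ | $+$ |
| $\lambda$ | $+$ | $+$ | $-$ | $-$ | $0$ |
| $\lambda'$ | $+$ | $0$ | $-$ | $+$ | $-$ |

Rotating the five points by $\pi/2$ changes the sign of $\sum\omega_vQ(v)$. So after a suitable rotation this sum vanishes. On the circle, $Q$ agrees with an affine function at no more than four points. The lifted points $(v,Q(v))$ therefore span $\mathbb R^3$, and $\omega$ is their only dependence. They form a bipyramid over $acd$ with apexes $b$ and $e$. Both $\lambda$ and $\lambda'$ represent the same lifted point $(0,h)$.

The bipyramid projects onto the pentagon. Facets that share a side of the pentagon face opposite ways, and facets that share a diagonal face the same way. So $abc$ and $cde$ face one way, upward or downward, while $ade$ and $bcd$ face the other way.

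**The sample.** Choose five points of $M$ on the unit sphere about $(0,\eta h)$ that tend to the planar points, and give them the same names. For small $\eta$, the signs in the table persist. Move $b$ along $M$ to just outside the sphere. The Delaunay tetrahedra of the five points are then $abcd$ and $acde$. If the motion is small enough, their circumcenters have the signs of $\lambda$ and $\lambda'$.

Add a maximal $\frac1{10}$-separated subset of the part of $M$ outside the ball of radius $\frac{11}{10}$ about the origin. Move the sample slightly into general position. Both tetrahedra remain Delaunay, with intervals $[ab,abcd]$ and $[ad,acde]$.

**The minimal cycle.** Order the vertices so that $d<c<e$. In the order of [5], the last facets of the two tetrahedra are $abc$ and $ade$. Neither occurs in the minimal fundamental cycle $z$, which lies in $\mathrm{Del}_2(X)$.

For each facet of the bipyramid, take the circumsphere centered on its outer side at distance 3 from its plane. For small $\eta$ this sphere is empty: its center tends to $(0,\pm3)$, and in the limit it meets $\{s=0\}$ in the unit circle. By Lemma 12, the winding number takes one value $\chi_1$ just outside $abc$ and $cde$, and a different value $\chi_2$ just outside $ade$ and $bcd$.

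Since $abc$ and $ade$ do not occur in $z$, the winding number is $\chi_1$ in $abcd$ and $\chi_2$ in $acde$. It therefore changes across each of $bcd$, $acd$ and $cde$. These three triangles belong to $z$ and share the edge $cd$. ∎
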